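\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\rn{\rr ^n}
\def\su{\subset}
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\stb{,\ldots ,}
\def\V{\Vert}
\def\wh{\widehat}

\title{The number of terms in superposition theorems of Kolmogorov type on $\rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\ge 2$ we consider representations
$$f(x)=\sum_{q=1}^m g\left( \sum_{p=1}^n \la_p \phi_q (x_p)\right)$$
valid on the whole of $\rn$, where all functions are continuous and only $g$ depends on $f$. We prove that the optimal number $m=2n+1$ suffices for the bounded functions, and for the functions of any prescribed growth. For the class of all continuous functions the least possible $m$ is finite but exponential: it lies between $2^{n-3}$ and $(2n+1)2^{n+1}$. In Kolmogorov's original, more general form, $(2n+1)^2$ terms represent all continuous functions on $\rn$, but $2n+1$ terms never do.
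\end{abstract}

\insert\footins{\footnotesize{MSC code: 26B40}}
\insert\footins{\footnotesize{Key words: Kolmogorov superposition theorem, basic family}}

\section{Introduction and main results}
Continuous real functions $X_1 \stb X_m$ on a space $Z$ form a {\it basic family} if each $f\in C(Z)$ equals $\sum_q g_q\circ X_q$ for suitable $g_q\in C(\rr)$. We call a function {\it additive} if it has the form $\phi_1(x_1)+\ldots+\phi_n(x_n)$ with continuous $\phi_p$. Kolmogorov \cite{Ko} found a basic family of $2n+1$ additive functions on $[0,1]^n$. The work of Lorentz \cite{Lo}, Sprecher \cite{Sp}, Hedberg \cite{He} and Kahane \cite{Ka} brought his representation to the form
\begin{equation}\label{main}
f(x)=\sum_{q=1}^m g\left( \sum_{p=1}^n \la_p \phi_q (x_p)\right)
\end{equation}
with $m=2n+1$. Sternfeld \cite{St} showed that this number cannot be lowered if $n\ge 2$.

On $\rn$, families of $2n+1$ functions representing all bounded continuous functions were given by Demko \cite{De} and Hattori \cite{Ha}. Doss \cite{Do} constructed a basic family of $4n$ functions, and the number $2n+1$ is asserted in \cite{FG1}. These results do not provide additive functions. Laczkovich \cite{La} obtained \eqref{main} for all bounded $f\in C(\rn)$ when $m>(2+\sqrt2)n$. He asked whether $2n+1$ additive functions are enough for bounded $f$, and whether additive basic families exist on $\rn$. We answer both questions.

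Call $\la_1\stb\la_n$ {\it admissible} if they are positive and their $2^n$ subset sums are distinct. Distinct subset sums are necessary: if two sets of indices have the same sum, then the right hand side of \eqref{main} takes the same value at their indicator vectors. (Thus the hypothesis in \cite{La} that the $\la_p$ be distinct should be read in this stronger sense.)

\begin{theorem}\label{t1}
Let $n\ge2$, $m\ge 2n+1$ and $w\in C(\rn)$, and let $\la_1\stb\la_n$ be admissible. There are $\phi_1\stb\phi_m\in C(\rr)$ such that every $f\in C(\rn)$ for which $f/(1+|w|)$ is bounded satisfies \eqref{main} on $\rn$ with some $g\in C(\rr)$. If $f$ is bounded, we can have $\sup|g|\le 2\sup|f|$.
\end{theorem}

By Sternfeld's theorem the bound $2n+1$ is sharp. The growth condition can be removed at the cost of more terms.

\begin{theorem}\label{t2}
Let $n\ge 2$.
\begin{enumerate}[{\rm(i)}]
\item If $\la_1\stb\la_n$ are admissible and $m=(2n+1)(2^{n+1}-1)$, then there are $\phi_1\stb\phi_m\in C(\rr)$ such that every $f\in C(\rn)$ satisfies \eqref{main} on $\rn$ with some $g\in C(\rr)$.
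\item There is a basic family of $(2n+1)^2$ additive functions on $\rn$.
\end{enumerate}
\end{theorem}

The statement one would most like to have is Kolmogorov's theorem itself on $\rn$, with $2n+1$ terms and no condition on $f$. It is false in every dimension $n\ge2$. Moreover, for inner functions as in \eqref{main}, the exponential factor in Theorem \ref{t2} is unavoidable, even if each term has its own outer function.

\begin{theorem}\label{t3}
If $n\ge2$, then every basic family of additive functions on $\rn$ has at least $2n+2$ members.
\end{theorem}

\begin{theorem}\label{t4}
Let $n\ge4$, let $\la_1\stb\la_n$ be positive, and let $\phi_1\stb\phi_m\in C(\rr)$. If the functions $\sum_p\la_p\phi_q(x_p)$ $(q=1\stb m)$ form a basic family on $\rn$, then $m\ge 2n+2^{n-3}$.
\end{theorem}

Theorem \ref{t3} contradicts the main theorem of the preprint \cite{FG2}, which claims an additive basic family of size $2n+1$ on $\rn$. In Step 3 of the proof given there, the approximating sum is said to vanish outside a cube containing the support of the given function. This overlooks the points lying between the boxes of the grid, and Step 4 depends on such control of supports. We make no claim about the non-additive families of \cite{FG1}.

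Laczkovich also obtained increasing inner functions for bounded $f$, with $m>(2+\sqrt2)(2n-1)$ and with coefficients depending on $q$. Here the price of monotonicity turns out to be one term.

\begin{theorem}\label{t5}
Let $n\ge2$ and $m\ge2n+2$, and let $\la_1\stb\la_n$ be admissible. There are strictly increasing Lipschitz functions $\phi_1\stb\phi_m$ on $\rr$ such that every bounded $f\in C(\rn)$ satisfies \eqref{main} on $\rn$ with some $g\in C(\rr)$. If $n\ge3$, then this is impossible with $2n+1$ nondecreasing continuous inner functions, even if each term has its own outer function.
\end{theorem}

Three questions remain open. Theorems \ref{t2} and \ref{t4} determine the least $m$ for unrestricted $f$ in \eqref{main} only up to a factor $O(n)$. The least size of an additive basic family is only located between $2n+2$ and $(2n+1)^2$. We also do not know whether Theorem \ref{t5} is sharp for $n=2$.

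The constructions are given in Sections 3 and 4. They rest on Kolmogorov's shifted grids and on the category method of Hedberg and Kahane, which \cite{La} adapts to $\rn$. The lower bounds are proved in Sections 5 and 6, and Theorem \ref{t5} in Section 7.

\section{Preliminaries}
We write $\V f\V_A=\sup_A|f|$. A {\it box} is a product of nondegenerate intervals. For a signed measure $\mu$, we denote its total variation by $\V\mu\V$ and its image under a map $X$ by $X\mu$. After rescaling the inner functions we may assume $\sum_p\la_p=1$. We put $\la=\min_p\la_p$ and
$$\wh\phi(x)=\sum_{p=1}^n\la_p\phi(x_p).$$

Besides standard facts of functional analysis and topology, we use the following two results.
\begin{enumerate}
\item[(S)] A basic family on a compact metric space of dimension $d\ge2$ has at least $2d+1$ members (Sternfeld \cite{St}; see also \cite{Le}).
\item[(K)] If two nonconstant paths in $\rr^2$ do not lie on two parallel (or equal) lines, then their algebraic sum has nonempty interior (Kleptsyn, see \cite[Theorem 3.8]{HS}; see also \cite{BJJ}).
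\end{enumerate}
By Tietze's theorem, a family which represents all bounded $f\in C(\rn)$ is basic on each compact subset of $\rn$.

In the constructions, the inner functions are defined on a space $U$, and $x_p$ runs through a line $U_p\su U$. As a rule, $U=U_1=\ldots=U_n=\rr$. Only for Theorem \ref{t2}(ii) do we take $U$ to be the disjoint union of $n$ copies $U_1\stb U_n$ of $\rr$. In both cases $\wh\phi$ is an additive function on $U_1\times\ldots\times U_n=\rn$ whenever $\phi\in C(U)$.

A {\it pattern} $\al$ consists of a function $\Phi_\al\in C(U)$ and of $k_\al\ge0$ pairwise disjoint open sets $G_{\al,1}\stb G_{\al,k_\al}\su U$. Let $E_\al$ be the set of those $x\in\rn$ which have a coordinate in each $G_{\al,i}$. This set is open, and it equals $\rn$ if $k_\al=0$. A {\it realization} of $\al$ consists of functions $u_\al,v_{\al,1}\stb v_{\al,k_\al}\in C(U)$ such that
$$|u_\al-\Phi_\al|\le1,\qquad 0\le v_{\al,i}\le1,\qquad v_{\al,i}=0\ \text{off}\ G_{\al,i}.$$
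For $S\su\{1\stb k_\al\}$ we then put $X_{\al,S}=\wh u_\al+\sum_{i\in S}\wh v_{\al,i}$. Note that
\begin{equation}\label{near}
\wh\Phi_\al-1\le X_{\al,S}\le\wh\Phi_\al+2 .
\end{equation}

\section{Two lemmas}
\begin{lemma}\label{generic}
Let $\la_1\stb\la_n$ be admissible. Any patterns $\al=1\stb r$ $(r\ge2)$ have realizations with the following property. Given $F\in C(\rn)$ with $|F|\le1$, $\ep>0$ and compact sets $K_\al\su E_\al$, there is $h\in C(\rr)$ with $|h|\le1$ such that, for each $x\in\rn$, at most $n$ indices $\al$ satisfy
\begin{equation}\label{bad}
x\in K_\al\quad\text{and}\quad\max_S\big|h(X_{\al,S}(x))-(-1)^{|S|}F(x)\big|>\ep .
\end{equation}
If $U=\rr$ and all $\Phi_\al$ are strictly increasing, then the $u_\al$ can be chosen strictly increasing.
\end{lemma}

\begin{proof}
The systems of realizations form a completely metrizable space $\mathcal P$ under locally uniform convergence. In the monotone case we admit only nondecreasing $u_\al$. Then, for rational $s<s'$, the condition $u_\al(s)<u_\al(s')$ is open, and convex combinations with $\Phi_\al$ show that it is dense. So generically the $u_\al$ are strictly increasing.

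It is enough to consider countably many data $F,\ep,(K_\al)$. Fix such data, and let $\Omega\su\mathcal P$ be the set of systems for which a suitable $h$ exists with some $\ep'<\ep$ in place of $\ep$. The set $\Omega$ is open, since $h$ is uniformly continuous on compact sets. By Baire's theorem it remains to prove that $\Omega$ is dense.

Let a system be given, and let $R$ be so large that all $K_\al$ lie in $[-R,R]^n$. We approximate the system on $[-R,R]$, in each line $U_p$. Replacing $u_\al$ by $(1-\eta)u_\al+\eta\Phi_\al$ with a small $\eta>0$, we may assume that $|u_\al-\Phi_\al|\le1-\eta$ and, in the monotone case, that $u_\al$ is strictly increasing.

Let $\de>0$ be small. Call the intervals $((rj+\al-1)\de,(rj+\al)\de)$ $(j\in\zz)$ the {\it gaps} of $\al$. Gaps of different indices are disjoint. Let $\mathcal I_\al$ be the set of those closed intervals between consecutive gaps of $\al$ which meet $[-R-1,R+1]$. Call $I\in\mathcal I_\al$ {\it $i$-inner} if its closed $\de$-neighbourhood lies in $G_{\al,i}$.

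We make $u_\al$ and $v_{\al,i}$ constant on each $I\in\mathcal I_\al$ and linear on the adjacent gaps. Elsewhere we keep $u_\al$ and put $v_{\al,i}=0$. The constant value of $u_\al$ on $I$ is chosen close to its old value at the left endpoint of $I$. The same is done for $v_{\al,i}$, with a value in $(0,1)$, if $I$ is $i$-inner; otherwise its value on $I$ is $0$. If $\de$ and these errors are small enough, then the new system belongs to $\mathcal P$ and is as close to the old one on $[-R,R]$ as we wish. The constants not required to be $0$ can vary in an open set, and we regard them as free parameters.

Consider the boxes $B=I_1\times\ldots\times I_n$ with sides in $\mathcal I_\al$ which meet $K_\al$. If $\de$ is small, then $F$ oscillates by less than $\ep/2$ on each $B$. Also, as $K_\al$ is a compact subset of $E_\al$, each $B$ has an $i$-inner side for every $i\le k_\al$. The value of $X_{\al,S}$ on $B$ is a linear form in the free parameters, and this form determines $(\al,B,S)$. Indeed, the coefficient of $u_\al(I)$ is $\sum_{p:\,I_p=I}\la_p$, which determines $\{p: I_p=I\}$, and a value of $v_{\al,i}$ occurs exactly when $i\in S$. Hence the parameters can be chosen so that all the numbers $X_{\al,S}(B)$ are distinct.

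Put $h(X_{\al,S}(B))=(-1)^{|S|}F(a_B)$ with some $a_B\in B$, and extend $h$ continuously with $|h|\le1$. If \eqref{bad} holds with $\ep/2$ in place of $\ep$, then some coordinate of $x$ lies in a gap of $\al$. This happens for at most $n$ indices $\al$. So the new system is in $\Omega$.
\end{proof}

The next lemma glues together approximations on compact sets, by means of a slowly varying partition of unity in the variable of the outer function.

\begin{lemma}\label{glue}
Let $X_q=\wh u_q$ $(q=1\stb m)$ be given by Lemma \ref{generic} for patterns with $k_q=0$. Let $\ell\in C(\rr)$ and $N\in C(\rn)$ be nonnegative, with $N(x)\to\infty$ as $|x|\to\infty$, and let $\ka>0$. Suppose that one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $m\ge2n+1$, and $|\ell(X_q(x))-N(x)|\le\ka$ for all $x$ and $q$.
\item $m\ge2n+2$, and for each $x$ this inequality holds with at most one exceptional index $q$, for which $\ell(X_q(x))<N(x)-\ka$.
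\end{enumerate}
Let $\ep>0$ be small enough; in case {\rm(a)} we also allow $\ep=0$. Then every $f\in C(\rn)$ with $|f|\le e^{\ep N}$ equals $\sum_q g\circ X_q$ for some $g\in C(\rr)$ with $|g|\le2e^{\ep\ell}$.
\end{lemma}

\begin{proof}
Let $0<\ga<1/\ka$ be small, and let $\ep=\ga$ (or $\ep=0$ in case (a)). The constants in $O(\ga)$ will depend only on $m$ and $\ka$. The functions $\chi_j(s)=\max(0,1-|\ga^2s-j|)$ $(j=0,1,\ldots)$ have sum $1$ on $[0,\infty)$, and
$$\sum_j|\chi_j(s)-\chi_j(s')|\le2\ga^2|s-s'|.$$
Put $F=fe^{-\ep N}$. Let $h_j$ be given by Lemma \ref{generic} for $F$, the accuracy $\ga$ and the compact set ${\rm supp}\,(\chi_j\circ N)$. Define
$$h(t)=\frac1m\,e^{\ep\ell(t)}\sum_j\chi_j(\ell(t))\,h_j(t).$$
Fix $x$, omit it from the notation, and put $r_q=e^{\ep(\ell(X_q)-N)}$. Then
$$e^{-\ep N}\Big|f-\sum_qh(X_q)\Big|\le\frac1m\sum_qA_q,\qquad A_q=\Big|F-r_q\sum_j\chi_j(\ell(X_q))h_j(X_q)\Big|.$$
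We have $r_q=1+O(\ga)$, except that for the exceptional index we only know $0<r_q\le1$. Call $q$ {\it near} if $|\ell(X_q)-N|\le1/\ga$. For such $q$,
$$A_q\le\sum_j\chi_j(N)\,|F-r_qh_j(X_q)|+O(\ga).$$
If $\chi_j(N)>0$, then $|F-r_qh_j(X_q)|$ is at most $2+O(\ga)$ for all $q$, and at most $|1-r_q|+O(\ga)$ for all but $n$ of them. An index which is not near is exceptional and has $r_q<1/e$, so that $A_q\le1+1/e$. Thus $\sum_qA_q\le2n+O(\ga)$ in case (a), and $\sum_qA_q\le2n+1+1/e+O(\ga)$ in case (b). In both cases $\sum_qA_q\le m-1/2$ if $\ga$ is small. Therefore
$$\Big|f-\sum_qh\circ X_q\Big|\le\Big(1-\frac1{2m}\Big)e^{\ep N},\qquad|h|\le\frac1m\,e^{\ep\ell}.$$
We repeat the argument with the remainder, and sum the resulting geometric series.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}
\begin{proof}[Proof of Theorem \ref{t1}]
Take $m$ patterns with $k_q=0$ and with the common function
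$$\Phi(s)=\la^{-1}\big(|s|+\V w\V_{[-|s|,|s|]^n}\big).$$
Then $N=\wh\Phi$ satisfies $N(x)\ge\max_p|x_p|+|w(x)|$. Case (a) of Lemma \ref{glue} applies with $\ell(t)=|t|$ and $\ka=1$. Since $e^{\ep N}\ge1+\ep|w|$, a small $\ep>0$ gives the first assertion with $\phi_q=u_q$. The choice $\ep=0$ gives the second.
\end{proof}

For arbitrary $f$ we have to represent functions supported far from the origin by outer functions which vanish on a long interval. Doss \cite{Do} separates the different regions of $\rn$ with non-additive functions. We use alternating sums, which cancel identically off the sets $E_\al$.

\begin{lemma}\label{barrier}
Consider a finite list of patterns in which each pattern is repeated $2n+1$ times. Suppose that $k_\al=0$ for some $\al$, and that every $\wh\Phi_\al$ is greater than $1$ and tends to $\infty$ as $|x|\to\infty$. Put $M(x)=\max\{\wh\Phi_\al(x):x\in E_\al\}$, and assume the following.
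\begin{enumerate}[{\rm(a)}]
\item The maximum is always attained by a pattern whose $k_\al$ is the largest among those with $x\in E_\al$.
\item There are numbers $0<b_0<b_1<\ldots$ tending to $\infty$ such that $M>b_0$ and $M$ takes no value in any of the intervals $[b_j-2,b_j+3]$.
\end{enumerate}
Then, for the realizations given by Lemma \ref{generic}, every $f\in C(\rn)$ equals $\sum_{\al,S}g\circ\big((-1)^{|S|}X_{\al,S}\big)$ for some odd $g\in C(\rr)$.
\end{lemma}

\begin{proof}
The functions $X_{\al,S}$ are positive by \eqref{near}. Let $m$ be their number, and put
$$Tg=\sum_{\al}\sum_S(-1)^{|S|}g\circ X_{\al,S}.$$
If $x\notin E_\al$, then $\wh v_{\al,i}(x)=0$ for some $i$, and so the terms belonging to $\al$ cancel in pairs at $x$.

The set $O_j=\{M>b_j\}$ is open and has bounded complement. If $x\notin O_j$ and $x\in E_\al$, then $X_{\al,S}(x)\le b_j$ by (b) and \eqref{near}. Hence $T$ is a bounded operator from $C_0((b_j,\infty))$ into $C_0(O_j)$, where functions are extended by zero. We show that it is onto. For this it suffices to prove $\V T^*\mu\V\ge\V\mu\V$ for each finite signed Radon measure $\mu$ on $O_j$.

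Write $d\mu=\sigma\,d|\mu|$ with $\sigma=\pm1$, and let $\ep>0$. Choose $F\in C(\rn)$ with $|F|\le1$ and $\int|F-\sigma|\,d|\mu|<\ep$. Choose compact sets $K_\al\su E_\al$ such that $Z=\bigcup_\al(E_\al\setminus K_\al)$ has $|\mu|$-measure less than $\ep$. Let $h$ be given by Lemma \ref{generic}. Put $g=\omega h$, where $\omega$ is continuous with compact support, $0\le\omega\le1$, $\omega=0$ on $(-\infty,b_j]$, and $\omega=1$ at all points of the sets $X_{\al,S}(K_\al)$ which are at least $b_j+1$.

Let $x\in O_j\setminus Z$, and let $k$ be the largest $k_\al$ with $x\in E_\al$. Only the patterns with $x\in K_\al$ contribute to $\sigma(x)Tg(x)$. At most $n$ of them satisfy \eqref{bad}, and each of these contributes at least $-2^k$. Each term of the remaining patterns contributes at least
$$\omega(X_{\al,S}(x))-\ep-|F(x)-\sigma(x)|.$$
By (a), (b) and \eqref{near}, at least $n+1$ of the remaining patterns have $2^k$ terms each, all with $\omega(X_{\al,S}(x))=1$. Therefore
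$$\sigma(x)Tg(x)\ge1-m\big(\ep+|F(x)-\sigma(x)|\big).$$
On $Z$ we have $|Tg|\le m$. Since $|g|\le1$, integrating and letting $\ep\to0$ gives $\V T^*\mu\V\ge\V\mu\V$.

Now write $f\in C(\rn)$ as a locally finite sum $\sum_if_i$ of continuous functions with compact supports. As $O_0=\rn$ and each $O_j$ has bounded complement, we have ${\rm supp}\,f_i\su O_{j(i)}$ with $j(i)\to\infty$. Let $f_i=Tg_i$ with $g_i\in C_0((b_{j(i)},\infty))$. The sum $g=\sum_ig_i$ is locally finite, vanishes near $0$, and satisfies $Tg=f$. The odd extension of $g|_{[0,\infty)}$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $H=10/\la$. Let $\Psi$ be continuous and nondecreasing on $[0,\infty)$, and equal to $H^{j+1}$ on $[(n+1)j,(n+1)j+n]$ for $j=0,1,\ldots$. For $k=0\stb n$ put $\Phi_k(s)=\Psi(|s|+k)$ and
$$G_{k+1}=\{s:\ (n+1)j-1<|s|+k<(n+1)j\ \text{for some}\ j\ge1\}.$$
The open sets $G_1\stb G_{n+1}$ are pairwise disjoint, $\Phi_0\le\ldots\le\Phi_n$, and $\Phi_k(s)\in\{H,H^2,\ldots\}$ whenever $s\notin G_{k+1}$. In both parts we check that
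\begin{equation}\label{sparse}
M(x)\in\bigcup_{j\ge1}[\la H^j,2H^j]\qquad(x\in\rn).
\end{equation}
This gives condition (b) of Lemma \ref{barrier} with $b_j=2H^j+3$.

(i) Let $U=\rr$, and take the patterns $(\Phi_k;G_1\stb G_k)$ for $k=0\stb n$. Given $x$, let $k\le n$ be the largest index such that each of $G_1\stb G_k$ contains a coordinate of $x$. Then $M(x)=\wh\Phi_k(x)$, so (a) holds. No coordinate of $x$ lies in $G_{k+1}$; for $k=n$ this is because there are only $n$ coordinates. Thus all $\Phi_k(x_p)$ are powers of $H$, and \eqref{sparse} follows. Lemma \ref{barrier} gives \eqref{main} with the inner functions $(-1)^{|S|}(u_\al+\sum_{i\in S}v_{\al,i})$, whose number is $(2n+1)\sum_{k=0}^n2^k$.

(ii) Fix any admissible $\la_p$, and let $U$ be the disjoint union of $n$ lines. Take one pattern with $k_\al=0$ and $\wh\Phi_\al=\wh\Phi_0$. For each $p$, take a pattern with $\wh\Phi_\al(x)=\wh\Phi_0(x)+\Phi_1(x_p)$ whose only open set is the copy of $G_1$ in $U_p$. Then
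$$M(x)=\wh\Phi_0(x)+\max\{\Phi_1(x_p):x_p\in G_1\},$$
where an empty maximum is $0$, and (a) is clear. Let $x_r$ be a coordinate of largest modulus. If $x_r\in G_1$, then $\Phi_1(x_r)=H^j$ for some $j$, and $H^j\le M(x)\le2H^j$. If $x_r\notin G_1$, then $\Phi_0(x_r)=H^j$ for some $j$. In this case $\Phi_1(x_p)\le H^j$ for each $x_p\in G_1$, since $\Phi_1(x_p)$ is the value of $\Phi_0$ at the outer endpoint of the component of $G_1$ containing $x_p$. So $\la H^j\le M(x)\le2H^j$. This proves \eqref{sparse}, and the number of terms is $(2n+1)(1+2n)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}
Both lower bounds start from the following observation, in which we give up continuity in order to have outer functions that vanish on a prescribed set.

\begin{lemma}\label{reduce}
Let $X_1\stb X_m$ be a basic family on $\rn$, and let $L\su\rr$ be compact. There is a compact set $K\su\rn$ such that every function $f\colon\rn\to\rr$ vanishing on $K$ equals $\sum_qg_q\circ X_q$ for some functions $g_q\colon\rr\to\rr$ vanishing on $L$. Here neither $f$ nor the $g_q$ need be continuous.
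\end{lemma}

\begin{proof}
By the open mapping theorem for Fr\'echet spaces there is a compact $K$ such that each continuous $f$ vanishing on $K$ has a representation with $\V g_q\V_L\le1$ for all $q$. Let $\mu$ be a finitely supported measure such that all $X_q\mu$ are supported in $L$. Then $|\int f\,d\mu|\le m\V\mu\V$ for all these $f$, and so $\mu$ is supported in $K$.

Consequently, for an arbitrary $f$ vanishing on $K$, the linear functional
$$\big((X_q\mu)|_{\rr\setminus L}\big)_{q=1}^m\mapsto\int f\,d\mu\qquad(\mu\ \text{finitely supported})$$
is well defined. Extend it linearly to all $m$-tuples of finitely supported measures on $\rr\setminus L$. For $t\notin L$, let $g_q(t)$ be its value at the unit mass at $t$ in the $q$th place.
\end{proof}

By (S) it is enough to obtain a contradiction from a basic family of exactly $2n+1$ additive functions $X_q$.

\medskip\noindent
{\it Step 1: if $q\ne r$ and $W$ is a box, then $(X_q,X_r)(W)$ has nonempty interior.} We may assume that $W$ is compact. The image is then a sum of $n$ paths. Suppose it has empty interior. By (K), either at most one of the paths is nonconstant, or all of them lie on parallel lines. In the first case $X_q$ and $X_r$ are functions of a single coordinate on $W$. In the second case one of them is an affine function of the other on $W$. Either way $W$ has a basic family of $2n$ functions, contrary to (S). In particular, all level sets of the $X_q$ are nowhere dense.

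\medskip\noindent
{\it Step 2: there is a bounded open set $D\ne\emptyset$, and there are $-\infty\le a_q<b_q\le\infty$, such that $a_q\le X_q\le b_q$ on $D$, and at each point of $\partial D$ we have $X_q\in\{a_q,b_q\}$ for at least three indices $q$.}

Let $L$ be a compact interval containing all $X_q(0)$ in its interior, and let $K$ be given by Lemma \ref{reduce}. Let $f$ vanish on $K$, and let its values at the points outside $K$ be distinct and linearly independent over the rationals. Write $f=\sum_qg_q\circ X_q$ with $g_q=0$ on $L$. Call a function {\it flat} on an open interval if every open subinterval contains an open interval on which the function is constant. Let $(a_q,b_q)$ be the largest open interval containing $X_q(0)$ on which $g_q$ is flat. Let $D$ be the interior of $\{x:a_q\le X_q(x)\le b_q\ \text{for all}\ q\}$. Then $0\in D$.

Suppose that $r\ne s$, and that $W$ is an open box on which $a_q<X_q<b_q$ for all $q\ne r,s$. By flatness, any box $W'\su W$ contains a box $W''$ on which
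$$f=g_r\circ X_r+g_s\circ X_s+{\rm const}.$$
By Step 1, $(X_r,X_s)(W'')$ contains a rectangle with sides parallel to the axes. Its vertices give four distinct points of $W''$ with $f(y_1)-f(y_2)+f(y_3)-f(y_4)=0$. Hence $W'$ cannot be disjoint from $K$, and so $W\su K$. Thus $f=0$ on $W$, and $g_r$ and $g_s$ are constant on the respective sides of the rectangle. As $W'$ was arbitrary, $g_r$ is flat on the interior of $X_r(W)$, and $g_s$ on that of $X_s(W)$.

The points with $a_q<X_q<b_q$ for all $q$ are dense in $D$, so $D\su K$. Suppose that at some $x\in\partial D$ at most two of the $X_q$ take an endpoint value. Then $x$ lies in a box $W$ as above. By the maximality of the intervals $(a_q,b_q)$ we get $X_q(W)\su[a_q,b_q]$ for all $q$. So $W\su D$, which is impossible.

\medskip\noindent
{\it Step 3: the case $n\ge3$.} The set $\partial D$ is a finite union of compact sets, on each of which three of the $X_q$ are constant. On such a set the other $2n-2$ functions form a basic family, so by (S) its dimension is at most $n-2$. By the sum theorem, $\dim\partial D\le n-2$. But a closed set separating $\rn$ has dimension at least $n-1$ (see \cite[Chapter IV]{HW}). This is the desired contradiction.

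\medskip\noindent
{\it Step 4: the case $n=2$.} Here we use alternating sums along paths, a classical device in the study of basic sets in the plane. By Zorn's lemma there is a minimal compact set $Y\su\partial D$ separating $0$ from a fixed point outside $\overline D$. Janiszewski's theorem \cite[\S61]{Ku} states that if two compact plane sets have connected or empty intersection, and neither separates two given points, then their union does not separate them. It follows that $Y$, and $Y\setminus\{y\}$ for every $y$, are connected. Therefore each interior point of the interval $X_q(Y)$ has at least two preimages in $Y$.

Since the family is basic on $Y$, the open mapping theorem gives $c>0$ such that
\begin{equation}\label{sep}
\sum_q\V X_q\mu\V\ge c\V\mu\V
\end{equation}
for all finitely supported measures $\mu$ on $Y$. Let $E$ consist of the finite numbers among the $a_q,b_q$ and of the endpoints of the intervals $X_q(Y)$. There is a finite set $Y_0\su Y$ such that
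\begin{equation}\label{sep2}
\sum_q|X_q\mu|(\rr\setminus E)>\frac c2\,\V\mu\V
\end{equation}
for all finitely supported $\mu\ne0$ on $Y\setminus Y_0$. Indeed, otherwise there are infinitely many disjointly supported measures of norm $1$ violating \eqref{sep2}. For two of them, the tuples $((X_q\mu)|_E)_q$ are at distance less than $c$, and then their difference violates \eqref{sep}.

Put $E'=E\cup\bigcup_qX_q(Y_0)$. We form a graph whose vertices are the pairs $(q,t)$ with $t\in X_q(Y)\setminus E'$. There are infinitely many of them, as the $X_q$ separate the points of $Y$. A point $y\in Y$ is incident with $(q,t)$ if $X_q(y)=t$. By Step 2, each point is incident with at most two vertices. We call it an {\it edge} if there are two, and a {\it half-edge} if there is one. Each vertex is incident with at least two points, and none of these is in $Y_0$.

For the measure with alternating masses $\pm1$ on the edges of a path, the left hand side of \eqref{sep2} is at most $2$. For an even cycle it is $0$. So paths have bounded length and all cycles are odd. Consequently, if we walk from any vertex without turning back, we either reach a half-edge or close an odd cycle.

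If there were no cycles, then each vertex would lie on a path with half-edges at both ends. The alternating measures on these paths, half-edges included, would span an infinite-dimensional space of measures $\mu$ with all $X_q\mu$ supported in the finite set $E'$. This contradicts \eqref{sep}. So there is an odd cycle. Adjacent vertices have different indices $q$, so at least three indices occur in it. We may thus assume that $X_1,X_2,X_3$ are nonconstant on $Y$.

Let $y$ be an edge. Each $X_q(y)$ is either an interior point of $X_q(Y)$ or one of $a_q,b_q$. Since $X_q(Y)$ and $X_q(D)$ lie in $[a_q,b_q]$, there is a box $W\su D$, close to $y$, with $X_q(W)\su X_q(Y)$ for $q=1,2,3$.

Now suppose that some $F=\sum_q\theta_q\circ X_q$ vanishes on $Y$, and that all $\theta_q$ vanish on $E'$. Give the vertex $(q,t)$ the value $\theta_q(t)$. The two ends of an edge have opposite values, and the vertex of a half-edge has value $0$. The walks described above show that all values are $0$. Hence
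\begin{equation}\label{two}
F=\theta_4\circ X_4+\theta_5\circ X_5\quad\text{on}\ W.
\end{equation}
By Step 1, $W$ contains $5|E'|+1$ disjoint quadruples, each mapped by $(X_4,X_5)$ onto the vertices of a rectangle with sides parallel to the axes. Choose $F_i\in C(\rr^2)$, vanishing on $Y$, whose alternating sum is $1$ over the $i$th quadruple and $0$ over the others. Fix a representation of each $F_i$. Some nontrivial linear combination $F$ of the $F_i$ has all its outer functions zero on $E'$. By \eqref{two}, all the alternating sums of $F$ vanish, which is absurd. This completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{t4}}
We need a unique continuation property.

\begin{lemma}\label{uc}
Let $d\ge3$, let $\nu_1\stb\nu_d$ be positive, and let $I$ be an open interval. Let $\psi_q\in C(I)$ be finitely many functions such that, on every subinterval, each $\psi_q$ is nonconstant and $1,\psi_q,\psi_r$ are linearly independent for $q\ne r$. Put $t_q(y)=\sum_{p=1}^d\nu_p\psi_q(y_p)$, and let $T_q$ be the interior of $t_q(I^d)$. Let $y^0\in I^d$ satisfy $t_q(y^0)\in T_q$ for all $q$. Suppose that $H_q\colon\rr\to\rr$ are arbitrary functions such that $\sum_qH_q\circ t_q$ is constant on $I^d$ and each $H_q$ is constant near $t_q(y^0)$. Then each $H_q$ is constant on $T_q$.
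\end{lemma}

\begin{proof}
We may assume that $H_q(t_q(y^0))=0$. Let $(a_q,b_q)\su T_q$ be the largest open interval containing $t_q(y^0)$ on which $H_q=0$. Put
$$D=\{y:t_q(y)\in(a_q,b_q)\ \text{for all}\ q\},\qquad O=\{y:t_q(y)\notin[a_q,b_q]\ \text{for some}\ q\}.$$
Suppose that the statement is false. Then the open sets $D$ and $O$ are nonempty, and their union is dense in $I^d$. We pass from a generic point of $D$ to a generic point of $O$ by changing one coordinate at a time. In this way we find a point of $D$ and a point of $O$ which differ in one coordinate only. By symmetry we may assume that $V\times\{s_0\}\su D$ and $V\times\{s_1\}\su O$, where $V\su I^{d-1}$ is an open box and $s_0<s_1$. For $v\in V$, let $\tau(v)$ be the least $s>s_0$ with $(v,s)\notin D$. Write $t_q(v,s)=u_q(v)+\nu_d\psi_q(s)$.

For $q\ne r$, let $Z$ be the set of those $v$ for which $t_q=b_q$ and $t_r=b_r$ at $(v,\tau(v))$. If $v,v'\in Z$ and $u_q(v)<u_q(v')$, then $\tau(v')<\tau(v)$. The same holds for $u_r$. So there are no points $v,v'$ in $Z$, or in its closure, with $u_q(v)<u_q(v')$ and $u_r(v)>u_r(v')$. On the other hand, as $d-1\ge2$, it follows from (K) that $(u_q,u_r)$ maps every box onto a set with nonempty interior. Hence $Z$ is nowhere dense. Changing signs, we get the same for the other choices of endpoints.

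Each $u_q$ has only countably many local extreme values, and its level sets are nowhere dense. By Baire's theorem we can therefore choose $v$ such that exactly one of the numbers $t_q(v,\tau(v))$ is an endpoint of its interval $(a_q,b_q)$, and $v$ is not a local extremum of the corresponding $u_q$. In a neighbourhood of $(v,\tau(v))$ all the other terms $H_r\circ t_r$ vanish, so $H_q\circ t_q$ vanishes there too. But $t_q$ maps this neighbourhood onto a neighbourhood of the endpoint. This contradicts the maximality of $(a_q,b_q)$.
\end{proof}

Now suppose that the functions $X_q=\wh\phi_q$ $(q=1\stb m)$ form a basic family, and put $k=n-3$. Passing to subintervals finitely many times, we find a bounded open interval $I$ with two properties. First, each $\phi_q$ is either constant on $I$ or nonconstant on every subinterval. Second, each triple $1,\phi_q,\phi_r$ is either linearly dependent on $I$ or independent on every subinterval.

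Let $Q$ be the set of those $q$ for which $\phi_q$ is nonconstant on $I$. Dependence splits $Q$ into {\it classes}. Replacing each $\phi_q$ by a suitable $a\phi_q+b$ with $a\ne0$, we may assume that the members of a class $C$ agree on $I$ with one function $\psi_C$. By (S), applied to a cube in $I^n$, there are at least $2n+1$ classes. It is therefore enough to find a class with at least $2^k$ elements. {\it We assume that every class has fewer than $2^k$ elements,} and derive a contradiction.

In this section we write the points of $\rn$ as $(x,y)$, with $x\in\rr^k$ and $y\in\rr^3$. Put
$$w_q(x)=\sum_{p=1}^k\la_p\phi_q(x_p),\qquad t_C(y)=\sum_{p=1}^3\la_{k+p}\psi_C(y_p)\quad(y\in I^3).$$
Let $T_C$ be the interior of $t_C(I^3)$. Fix $y^0\in I^3$ such that $t_C^0=t_C(y^0)\in T_C$ for all $C$.

For $s,a\in\rr$ let $\Pi(s,a)$ be the partition of $Q$ in which $q$ and $r$ share a block if and only if they are in the same class and $\phi_q(s)-\phi_q(a)=\phi_r(s)-\phi_r(a)$. The {\it type} of $a$, denoted by $\mathcal T(a)$, is the set of partitions which occur as $\Pi(s,a)$ for $s$ arbitrarily close to $a$. We allow $s=a$, so the partition into classes belongs to every type. As there are finitely many partitions, $\Pi(s,a)\in\mathcal T(a)$ for all $s$ near $a$. There are also finitely many types, so we can fix a compact interval $J$ containing $0$ and a point of every type that occurs.

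A {\it cell at} $x\in\rr^k$ is a block of a common refinement $\Pi_1\wedge\ldots\wedge\Pi_k$, where $\Pi_p\in\mathcal T(x_p)$. The refinement of an empty family is understood to be the partition into classes.

Apply Lemma \ref{reduce} with a compact set $L$ containing all the sets $X_q(J^k\times I^3)$. Choose $x^*=(0\stb0,s^*)$ with $s^*>0$ and $(x^*,y^0)\notin K$. We get functions $g_q$, vanishing on $L$, such that $\sum_qg_q\circ X_q$ is the indicator function of the point $(x^*,y^0)$. For a subset $P$ of a class put
$$h_P(x;t)=\sum_{q\in P}g_q(w_q(x)+t).$$
The terms with $q\notin Q$ do not depend on $y\in I^3$. Hence the function
\begin{equation}\label{web}
y\mapsto\sum_Ch_C(x;t_C(y))
\end{equation}
is constant on $I^3$ if $x\ne x^*$, and it is not constant near $y^0$ if $x=x^*$.

Call $x$ {\it good} if $h_P(x;\cdot)$ is constant on $T_C$ for each class $C$ and each cell $P\su C$ at $x$. Call $x$ {\it weakly good} if these functions are constant near the respective points $t_C^0$. All points of $J^k$ are good, and $x^*$ is not weakly good.

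\begin{lemma}\label{good}
Every weakly good point is good, and the set of good points is open.
\end{lemma}

\begin{proof}
Let $x$ be weakly good, and let $x'$ be close to $x$. On each block $P$ of $\bigwedge_p\Pi(x'_p,x_p)$ the difference $w_q(x')-w_q(x)$ has a common small value $d_P$. These blocks are cells at $x$, and
\begin{equation}\label{shift}
h_C(x';t)=\sum_{P\su C}h_P(x;t+d_P).
\end{equation}
So each $h_C(x';\cdot)$ is constant near $t_C^0$. By \eqref{web} we have $x'\ne x^*$, and Lemma \ref{uc} shows that $h_C(x';\cdot)$ is constant on $T_C$.

Fix $C$. For each cell $P\su C$ at $x$, let $b_P$ be the right endpoint of the largest open subinterval of $T_C$ containing $t_C^0$ on which $h_P(x;\cdot)$ is constant. Suppose that $b=\min_Pb_P<\sup T_C$. Let the minimum be attained at a block of $\bigwedge_p\Pi_p$, where $\Pi_p\in\mathcal T(x_p)$. Choose $x'_1\stb x'_k$ successively so that $\Pi(x'_p,x_p)=\Pi_p$, making each perturbation small enough to preserve the inequalities between shifts produced by the earlier ones. Then the numbers $d_P$ of the blocks $P\su C$ are distinct. We may also assume that they are much smaller in modulus than $b-t_C^0$, $\sup T_C-b$ and all nonzero differences $b_P-b$.

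Among the blocks with $b_P=b$, let $P_1$ have the largest $d_P$. For $t$ near $b-d_{P_1}$ we have $t\in T_C$, and $t+d_P\in(t_C^0,b_P)$ for all the other blocks $P\su C$. By \eqref{shift}, $h_{P_1}(x;\cdot)$ is constant near $b$, a contradiction. The left endpoints are treated in the same way. Thus $x$ is good.

To prove openness, let $x'$ be close to the good point $x$, and let $P'$ be a block of $\bigwedge_p\Pi'_p$, where $\Pi'_p\in\mathcal T(x'_p)$. If $s$ is close enough to $x'_p$ and $\Pi(s,x'_p)=\Pi'_p$, then $\Pi(s,x_p)=\Pi'_p\wedge\Pi(x'_p,x_p)$. So this last partition belongs to $\mathcal T(x_p)$. Consequently $P'$ is a disjoint union of cells $P$ at $x$, on each of which $w_q(x')-w_q(x)$ has a common small value $d_P$. Then $h_{P'}(x';t)=\sum_Ph_P(x;t+d_P)$ is constant near $t_C^0$. Hence $x'$ is weakly good, and therefore good.
\end{proof}

Since $x^*$ is not good, there is a least $a\ge0$ such that $J^{k-1}\times\{a\}$ contains a point which is not good. Clearly $a>\max J$. Choose $a'\in J$ of the same type as $a$. Among the points of $J^{k-1}\times\{a\}$ which are not good, let $x$ minimize $\sum_{p<k}|x_p-a'|$. We shall show that $x$ is weakly good, contrary to Lemma \ref{good}.

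Fix $\rho>0$ such that $(t_C^0-\rho,t_C^0+\rho)\su T_C$ for all $C$, and put $\eta=\rho/(4m(k+1))$. We claim that for each $p=1\stb k$ there are a good point $x^p$ and a partition $\Sigma_p\in\mathcal T(x_p)$ such that
\begin{enumerate}[{\rm(A)}]
\item the numbers $w_q(x^p)-w_q(x)$ are less than $\eta$ in modulus, and are constant on the blocks of $\Sigma_p$;
\item whenever $\Pi_i\in\mathcal T(x_i)$ for $i\ne p$, the blocks of $\bigwedge_{i\ne p}\Pi_i$ are cells at $x^p$.
\end{enumerate}
We obtain $x^k$ by slightly decreasing $x_k$. If $p<k$ and $x_p\ne a'$, we obtain $x^p$ by moving $x_p$ slightly towards $a'$. These points are good by the choice of $a$ and $x$, and we take $\Sigma_p=\Pi(x^p_p,x_p)$. If $p<k$ and $x_p=a'$, we put $x^p=x^k$ and $\Sigma_p=\Sigma_k$. Then (A) and (B) hold because $\mathcal T(x_p)=\mathcal T(x_k)$. This is where we use that the same functions $\phi_q$ act on all the coordinates.

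We also need a combinatorial fact: {\it a nonempty set of fewer than $2^k$ points in a product of $k$ sets meets some line parallel to a coordinate axis in exactly one point.} Indeed, a nonempty set without such a line has at least two nonempty slices in the last coordinate. These have no such line either, so by induction each has at least $2^{k-1}$ points.

Now let $\Pi_p\in\mathcal T(x_p)$ $(p=1\stb k)$, and let $j$ be the number of indices with $\Pi_p\ne\Sigma_p$. We prove by induction on $j$ that, for each block $P\su C$ of $\bigwedge_p\Pi_p$,
\begin{equation}\label{peel}
h_P(x;t)\ \text{is constant for}\ |t-t_C^0|<\rho-2m\eta(j+1).
\end{equation}
We regard these blocks as points of $\Pi_1\times\ldots\times\Pi_k$. There are fewer than $2^k$ of them in $C$. Those on a line in direction $p$ are the blocks contained in one block $P'$ of $\bigwedge_{i\ne p}\Pi_i$. For each such line there are numbers $|d_P|<\eta$ such that
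\begin{equation}\label{line}
\sum_{P\su P'}h_P(x;t+d_P)\ \text{is constant for}\ |t-t_C^0|<\rho-2m\eta j.
\end{equation}
If $\Pi_p=\Sigma_p$, this follows from (A) and (B), the sum being $h_{P'}(x^p;t)$. If $\Pi_p\ne\Sigma_p$, it holds with all $d_P=0$, by the induction hypothesis applied with $\Sigma_p$ in place of $\Pi_p$.

By the combinatorial fact we can enumerate the blocks in $C$ so that each lies on a line containing no later block. We treat them in this order. For each block, \eqref{line} expresses its function through those of the earlier blocks, so it is constant on an interval whose radius has decreased by at most $2\eta$. There are at most $m$ steps, and \eqref{peel} follows.

The radius in \eqref{peel} is at least $\rho/2$. So $x$ is weakly good, and this contradiction completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{t5}}
As in \cite{La}, we arrange that most of the inner sums are comparable to $|x|$. Take patterns with $k_q=0$, where $\Phi_q(s)=s$ for $s\ge0$ and $\Phi_q(s)=qs$ for $s<0$ $(q=1\stb m)$. Lemma \ref{generic} gives strictly increasing functions $u_q$; put $X_q=\wh u_q$. With $A=\sum_p\la_px_p^+$ and $B=\sum_p\la_px_p^-$ we have $|X_q-(A-qB)|\le1$.

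Let $c=1/(2m+4)$. If $|A-qB|<c(A+B)$ held for two indices $q$, we would get $B<2c(A+B)$ and $A<(2m+1)c(A+B)$, which is impossible. Hence $2+|X_q|\ge c(2+A+B)$ for all but at most one $q$, while $2+|X_q|\le m(2+A+B)$ for all $q$. So case (b) of Lemma \ref{glue} applies with
$$\ell(t)=\log(2+|t|),\qquad N=\log(2+A+B),\qquad\ka=\log(2m+4).$$
This gives \eqref{main} for all bounded $f$, with the inner functions $u_q$.

To make them Lipschitz we use Kahane's reparametrization \cite{Ka}. The function $\sigma=\sum_qu_q$ is an increasing homeomorphism of $\rr$. The functions $\phi_q=u_q\circ\sigma^{-1}$ are strictly increasing and their sum is the identity, so they are $1$-Lipschitz. Representing the bounded function $f(\sigma(x_1)\stb\sigma(x_n))$ by means of the $u_q$, we obtain \eqref{main} with the $\phi_q$.

\medskip
Finally, let $n\ge3$ and $m=2n+1$. Suppose that the $\phi_q$ are continuous and nondecreasing, and that every bounded $f\in C(\rn)$ equals $\sum_qg_q\circ X_q$, where $X_q=\wh\phi_q$ and $g_q\in C(\rr)$. By (S), the functions $1,\phi_q,\phi_r$ $(q\ne r)$ are linearly independent on every interval. Let $T_q$ be the interior of $X_q(\rn)$. The set $\Omega=\bigcap_qX_q^{-1}(T_q)$ is open and dense. Fix $y^0\in\Omega$ and a compact interval $L$ containing all $X_q(y^0)$ in its interior.

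By Lemma \ref{uc}, if arbitrary functions $g_q$ vanish on $L$ and $\sum_qg_q\circ X_q=0$, then $g_q=0$ on $T_q$. By linear algebra it follows that, for $t\in T_q$, the functional $(g_r)\mapsto g_q(t)$ is a finite linear combination of values of $\sum_rg_r\circ X_r$ and of values of the $g_r$ on $L$. Thus for each $x\in\Omega$ there is a positive integer $C$ such that
\begin{equation}\label{apriori}
\max_q|g_q(X_q(x))|\le C\Big(\Big\V\sum_rg_r\circ X_r\Big\V_{\rn}+\max_r\V g_r\V_L\Big)
\end{equation}
for all continuous $g_1\stb g_m$. For fixed $C$ the set of these $x$ is closed. By Baire's theorem, every nonempty open set contains a cube on which \eqref{apriori} holds with a single $C$.

By monotonicity, $X_1$ takes the value $X_1(0)$ on the segment from $(s,0\stb0)$ to $(0,-s,0\stb0)$, for each $s>0$. So there are disjoint closed cubes $R_j$, tending to infinity, such that $|X_1-X_1(0)|<1/j$ on $R_j$ and \eqref{apriori} holds on $R_j$ with a constant $C_j$.

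By (S), the functions $X_2\stb X_m$ do not form a basic family on $R_j$. Hence there is $f_j\in C(R_j)$ with $|f_j|\le1$ whose distance is greater than $1/2$ from every sum $\sum_{q\ge2}g_q\circ X_q$ with $g_q\in C(\rr)$ and $|g_q|\le jC_j$ on $X_q(R_j)$. (Otherwise successive approximation would represent every function on $R_j$.) Let $f\in C(\rn)$ be a bounded common extension of the $f_j$, and write $f=\sum_qg_q\circ X_q$. We may assume that $g_1(X_1(0))=0$. If $j$ is large, then $|g_1\circ X_1|<1/2$ on $R_j$, and \eqref{apriori} gives $|g_q|\le jC_j$ on $X_q(R_j)$ for all $q$. This contradicts the choice of $f_j$. \hfill$\square$

\end{document}
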